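\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Vorticity growth by averaging over balls]{A short proof of the vorticity growth bound for axisymmetric Euler flows with mildly unbounded relative vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider axisymmetric Euler flows without swirl in $\R^3$ whose initial relative vorticity $\omega_0/r$ may grow like $\Phi(\log\frac1r)$ near the axis. We give a short proof of Egamberganov's bound
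\[
\|\omega(\cdot,t)\|_{L^\infty}\le C(1+t)^{4/3}\,\Phi\bigl(\tfrac23\log(1+t)\bigr)^{2/3}\,\Phi(C_0t).
\]
The proof compares the velocity with its average over a small ball, and truncates the relative vorticity at a single level. It uses no axisymmetric Biot--Savart kernel, no radial moments, and no optimization over Lebesgue exponents. It also needs fewer hypotheses: the radial moment may be infinite, and $\Phi\ge1$ may be any non-decreasing function with $\Phi(s)=O(e^{s/4})$.
\end{abstract}

\maketitle

\section{Introduction}

An ideal incompressible fluid in $\R^3$ is governed by the Euler equations
\[
\partial_tu+u\cdot\nabla u+\nabla P=0,\qquad \nabla\cdot u=0 .
\]
We study solutions that are \textit{axisymmetric without swirl}. In cylindrical coordinates $(r,\theta,z)$, this means that
\[
u=u^r(r,z,t)\,\mathbf e_r+u^z(r,z,t)\,\mathbf e_z,\qquad \nabla\times u=\omega(r,z,t)\,\mathbf e_\theta .
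\]
The scalar vorticity $\omega$ then obeys
\begin{equation}\label{eq:euler}
(\partial_t+u\cdot\nabla)\,\omega=\frac{u^r}{r}\,\omega ,
\end{equation}
and we are interested in the size of $\|\omega(\cdot,t)\|_{L^\infty}$ for large $t$.

\subsection*{Relative vorticity and the exponential bound}
By \eqref{eq:euler}, the \textit{relative vorticity} $\xi:=\omega/r$ is constant along particle paths. The vorticity of a particle is therefore proportional to its distance from the axis. This observation underlies the global existence theory, which begins with Ukhovskii--Yudovich \cite{UY}. Danchin \cite{Danchin} proved global existence and uniqueness for $\omega_0\in L^{3,1}\cap L^\infty$ with $\xi_0\in L^{3,1}$. In his class the stretching rate $u^r/r$ is bounded uniformly in time, so the vorticity grows at most exponentially.

\subsection*{Growth under bounded relative vorticity}
For bounded $\xi_0$, energy conservation gives much more. Childress \cite{Chs} predicted the rate $t^{4/3}$ from a model in which a vortex dipole at radius $R$ has size $R^{-3/4}$ and speed $R^{1/4}$. Lim--Jeong \cite{LJ} proved this upper bound for compactly supported vorticity. Shao--Wei--Zhang \cite{SWZ} proved it without compact support for $u_0\in L^2\cap C^{1,\alpha}$. Egamberganov--Yao \cite{EY} proved it for rougher data with finite radial moment $\int_{\R^3}r|\omega_0|\,dx$.

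\subsection*{Beyond bounded relative vorticity}
Egamberganov \cite{E} recently allowed $\xi_0$ to blow up at the axis like $\Phi(\log\frac1r)$, with $\Phi$ subexponential. His main theorem \cite[Theorem 2.2]{E} bounds the vorticity maximum in terms of $\Phi$. Its proof first derives an $L^p$ inequality of Feng--\v{S}ver\'ak type \cite{FeSv,LJ} from the axisymmetric Biot--Savart kernel. This is coupled to a differential inequality for the radial moment, with the dependence on $p$ tracked throughout. An exponent $p=p(t)$ is then selected by convex duality.

In this note we replace these steps by two elementary facts about averages over balls, and obtain the theorem under weaker assumptions. We do not treat the moment estimates of \cite{E} or its separate theorem on odd flows.

\section{Main results and proof strategy}

We work with axisymmetric swirl-free data such that, for some $p>3$,
\begin{equation}\label{eq:class}
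u_0\in L^2(\R^3),\qquad \omega_0\in(L^1\cap L^\infty)(\R^3),\qquad \xi_0\in(L^1\cap L^p)(\R^3).
\end{equation}
They generate a unique global solution; see Section~\ref{sec:pre}. Let $\phi_t$ be its flow map, and let $\phi^r_t(x)$ be the distance from $\phi_t(x)$ to the axis. Our key estimate controls this distance in terms of a truncation level $M$, which may be chosen freely.

\begin{proposition}\label{prop:key}
Assume \eqref{eq:class} with $p=4$. Given $T\ge0$ and $M\ge1$, set
\[
L:=M^{2/3}(1+T)^{4/3},\qquad
\Lambda:=\|u_0\|_{L^2}+2+4(1+T)^{1/6}\bigl\|(|\xi_0|-M)_+\bigr\|_{L^4}.
\]
Then $\phi_T^r(x)\le e^{\Lambda}\max\{r(x),L\}$ for every $x\in\R^3$.
\end{proposition}

\subsection*{Mildly unbounded relative vorticities}
For $h>0$, let $\mathcal S_h:=\{x\in\R^3:\ r\le1,\ |z|\le h\}$. We call $\Phi:[0,\infty)\to[1,\infty)$ a \textit{profile} if it is non-decreasing and
\begin{equation}\label{eq:D}
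D:=\sup_{s\ge0}\Phi(s)e^{-s/4}<\infty .
\end{equation}
Following \cite{E}, we consider data with
\begin{equation}\label{eq:data}
u_0\in L^2(\R^3),\qquad \omega_0\in(L^1\cap L^\infty)(\R^3),\qquad \xi_0\in(L^1\cap L^\infty)(\R^3\setminus\mathcal S_h),
\end{equation}
and
\begin{equation}\label{eq:profile}
|\xi_0|\le\|\omega_0\|_{L^\infty}\,\Phi\bigl(\log\tfrac1r\bigr)\qquad\text{on }\mathcal S_h .
\end{equation}

\begin{theorem}\label{thm:main}
Let $h>0$, let $\Phi$ be a profile, and assume \eqref{eq:data}--\eqref{eq:profile}. Then the corresponding global solution satisfies
\begin{equation}\label{eq:main}
\|\omega(\cdot,t)\|_{L^\infty(\R^3)}\le C\,(1+t)^{\frac43}\,\Phi\Bigl(\tfrac23\log(1+t)\Bigr)^{\frac23}\,\Phi(C_0t)\qquad\text{for all }t\ge0 .
\end{equation}
Here $C_0>0$ depends only on the initial data, and $C$ depends only on the initial data, $h$, and $D$.
\end{theorem}

\begin{remark}
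This contains both assertions of \cite[Theorem 2.2]{E}. That theorem assumes \eqref{eq:data}--\eqref{eq:profile} and a finite radial moment. It takes $\Phi$ continuous, non-decreasing and log-concave, with $\Phi(0)=1$ and with $\Phi(s)e^{-s}$ eventually non-increasing. Its conclusions are:
\begin{enumerate}[label=(\roman*)]
\item if $\Phi(s)e^{-\varepsilon s}\to0$ for all $\varepsilon>0$, then \eqref{eq:main} holds with the middle factor $\Phi(\frac23\log(1+t))$ raised to the power $1$ instead of $\frac23$;
\item if $\log\Phi(s)\lesssim\sqrt s$ for large $s$, then \eqref{eq:main} holds.
\end{enumerate}
In either case $\Phi\ge1$ and \eqref{eq:D} holds, so \eqref{eq:main} applies and gives the conclusion. In particular, the sharper bound (ii) is valid for all the functions in (i).
\end{remark}

For example, $\Phi(s)=(1+s)^k$ with $k\ge0$ gives the rate $(1+t)^{\frac43+k}(\log(2+t))^{\frac{2k}3}$, and $\Phi\equiv1$ gives $(1+t)^{4/3}$.

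\subsection{Proof strategy}
A divergence-free field differs from its average over a ball by at most an integral of averages of its curl. By axisymmetry, a ball of radius $\ell$ at distance $r$ from the axis contains only a fraction $O(\ell/r)$ of the energy. Together these facts bound $|u|$ pointwise by conserved quantities. On the time interval $[0,T]$, one choice of $\ell$ shows that the stretching rate is at most $\Lambda/(1+T)$ wherever $r\ge L$. This proves Proposition~\ref{prop:key}.

For the theorem we take $M$ proportional to $\Phi(\frac23\log(1+T))$. The relative vorticity exceeds this level only on a set of small volume, and $\Lambda$ stays bounded as $T\to\infty$. Particles that start exponentially close to the axis are handled by Danchin's bound.

Several of these ideas have appeared before. Lei--Navas--Zhang \cite{LNZ} combined a localized Biot--Savart law with the smallness of local $L^2$ norms of axisymmetric fields, in their work on the Navier--Stokes equations. Lemma~\ref{lem:mean} is a form of that classical local law. The balance between energy and vorticity at the scale $r^{-3/4}$ is due to Childress \cite{Chs}. Lim--Jeong \cite[Proposition 3.1]{LJ} made it rigorous at the outer edge of the vorticity support, using kernel estimates. For bounded $\xi_0$, the bound in \cite{SWZ} already requires no moment. The final splitting of particles by their initial radius is taken from \cite{E}. What we add is the truncated pointwise estimate \eqref{eq:pointwise} and its use with a level $M$ depending on $T$.

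\subsection{Organization}
Section~\ref{sec:pre} lists the standard facts that we use. We prove Proposition~\ref{prop:key} in Section~\ref{sec:radial} and Theorem~\ref{thm:main} in Section~\ref{sec:max}.

\section{Preliminaries}\label{sec:pre}

\subsection*{Notation and conventions}
All norms are taken over $\R^3$ with Lebesgue measure unless a domain is indicated. We write $r(x)$ for the distance from $x$ to the axis, $a_+:=\max\{a,0\}$, and
\[
\av{f}{x,s}:=\frac1{|B(x,s)|}\int_{B(x,s)}f(y)\,dy .
\]
Pointwise statements about $\omega$ and $\xi$ hold almost everywhere.

\subsection*{The solution and its conserved quantities}
Since $L^1\cap L^p\subset L^{3,1}$ for $p>3$, Danchin's theorem \cite{Danchin} applies to data satisfying \eqref{eq:class}. It gives a unique global axisymmetric swirl-free solution with $\omega\in L^\infty_{\rm loc}([0,\infty);L^{3,1}\cap L^\infty)$. The velocity is continuous, and log-Lipschitz in space. We use three standard properties of this solution, all of which are also used in \cite{E}.

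\begin{enumerate}[label=(\alph*),itemsep=3pt]
\item The maps $\phi_t$ are volume-preserving homeomorphisms, and $\xi(\phi_t(x),t)=\xi_0(x)$. Thus
\begin{equation}\label{eq:transport}
\omega(\phi_t(x),t)=\xi_0(x)\,\phi_t^r(x).
\end{equation}

\item There is an absolute constant $c$ with $\|u^r/r\|_{L^\infty}\le c\|\xi\|_{L^{3,1}}$; see \cite[Lemma 2]{Danchin}. By (a), the right side is independent of time, so
\begin{equation}\label{eq:exp}
\phi_t^r(x)\le e^{\kappa t}\,r(x),\qquad \kappa:=c\|\xi_0\|_{L^{3,1}} .
\end{equation}

\item The energy is conserved: $\|u(\cdot,t)\|_{L^2}=\|u_0\|_{L^2}$. The usual computation is legitimate here. Indeed, \eqref{eq:transport} and \eqref{eq:exp} bound $\omega$ in $L^1\cap L^\infty$ on finite time intervals, and hence bound $u$ in $W^{1,q}$ for $2\le q<\infty$.
\end{enumerate}

\section{Growth bound for the radial displacement}\label{sec:radial}

\subsection{Two lemmas on averages}
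The first lemma requires no symmetry.

\begin{lemma}\label{lem:mean}
Let $v$ be a continuous divergence-free vector field on $\R^3$ with locally bounded curl. For all $x\in\R^3$ and $\ell>0$,
\begin{equation}\label{eq:mean}
|v(x)|\le\av{|v|}{x,\ell}+\int_0^\ell\av{|\nabla\times v|}{x,s}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By mollification and dominated convergence, we may assume that $v$ is smooth. Let $B$ be the unit ball, and put $m(s):=|B|^{-1}\int_Bv(x+sy)\,dy$, so that $m(0)=v(x)$ and $m(\ell)=\av{v}{x,\ell}$. Below, derivatives of $v$ are evaluated at $x+sy$, and we sum over $j$.

The rotation field $y_j\mathbf e_i-y_i\mathbf e_j$ is divergence-free and tangent to $\partial B$. The divergence theorem therefore gives
\[
\int_By_j\,\partial_iv_j\,dy=\int_By_i\,\partial_jv_j\,dy=0 .
\]
Consequently,
\[
|B|\,m_i'(s)=\int_By_j\,\partial_jv_i\,dy=\int_By_j(\partial_jv_i-\partial_iv_j)\,dy=\int_B\bigl((\nabla\times v)\times y\bigr)_i\,dy .
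\]
Hence $|m'(s)|\le\av{|\nabla\times v|}{x,s}$, and we integrate from $0$ to $\ell$.
\end{proof}

\begin{lemma}\label{lem:wedge}
Let $f\ge0$ be axisymmetric, let $1\le q<\infty$, and let $0<s\le r=r(x)$. Then
\[
\av{f}{x,s}\le(s^2r)^{-1/q}\,\|f\|_{L^q}.
\]
\end{lemma}

\begin{proof}
The ball $B(x,s)$ lies in a wedge around the axis with opening angle $2\arcsin(s/r)\le\pi s/r$. By axisymmetry, this wedge carries at most the fraction $s/(2r)$ of $\int f^q$. By H\"older's inequality,
\[
\av{f}{x,s}^q\le\av{f^q}{x,s}\le\frac{3}{4\pi s^3}\cdot\frac{s}{2r}\,\|f\|_{L^q}^q\le\frac{\|f\|_{L^q}^q}{s^2r}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

\begin{proof}
Put $\tau:=1+T$ and $g:=(|\xi|-M)_+$. By (a), the norm $G:=\|g(\cdot,t)\|_{L^4}$ does not depend on $t$. Fix a time $t$, a point $x$, and $0<\ell\le r=r(x)$. On $B(x,\ell)$ we have
\[
|\nabla\times u|\le2r|\xi|\le2r(M+g).
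\]
Insert this in \eqref{eq:mean}. Then apply Lemma~\ref{lem:wedge} to $|u|$ with $q=2$, and to $g$ with $q=4$. Using (c), we obtain
\[
|u(x,t)|\le(\ell^2r)^{-1/2}\|u_0\|_{L^2}+2r\int_0^\ell\Bigl(M+(s^2r)^{-1/4}G\Bigr)ds ,
\]
that is,
\begin{equation}\label{eq:pointwise}
\frac{|u(x,t)|}{r}\le\frac{\|u_0\|_{L^2}}{\ell\,r^{3/2}}+2\ell M+\frac{4\,\ell^{1/2}G}{r^{1/4}} .
\end{equation}

Now let $r\ge L=M^{2/3}\tau^{4/3}$, and take $\ell:=1/(M\tau)$. This choice is allowed because $\ell\le1\le r$. We have $\ell r^{3/2}\ge\tau$ and $\ell^{1/2}r^{-1/4}\le\tau^{-1/2}\tau^{-1/3}=\tau^{-5/6}$. Thus \eqref{eq:pointwise} yields
\[
\frac{|u(x,t)|}{r(x)}\le\frac{\|u_0\|_{L^2}+2+4\tau^{1/6}G}{\tau}=\frac{\Lambda}{\tau}\qquad\text{whenever }r(x)\ge L .
\]
Along any particle path, the locally Lipschitz function $t\mapsto\log\max\{\phi^r_t(x),L\}$ therefore has derivative at most $\Lambda/\tau$ almost everywhere. Since $T\le\tau$, it increases by at most $\Lambda$ on $[0,T]$.
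\end{proof}

\section{The vorticity maximum}\label{sec:max}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\omega_0\not\equiv0$. Set
\[
K:=\max\bigl\{1,\ \|\omega_0\|_{L^\infty},\ \|\xi_0\|_{L^\infty(\R^3\setminus\mathcal S_h)}\bigr\},\qquad
N_s:=\{r<e^{-s},\ |z|\le h\}\quad(s\ge0).
\]
Since $\Phi\ge1$ is non-decreasing, \eqref{eq:D}--\eqref{eq:profile} give
\begin{equation}\label{eq:split}
|\xi_0|\le K\Phi(s)\quad\text{outside }N_s,\qquad\quad |\xi_0|\le KD\,r^{-1/4}\quad\text{in }N_s .
\end{equation}
The second bound implies
\begin{equation}\label{eq:tail}
\int_{N_s}|\xi_0|^4\,dx\le(KD)^4\int_{N_s}\frac{dx}{r}=4\pi h\,(KD)^4e^{-s}.
\end{equation}
Taking $s=0$ and recalling \eqref{eq:data}, we see that \eqref{eq:class} holds with $p=4$.

Fix $T\ge0$, and apply Proposition~\ref{prop:key} with
\[
M:=K\Phi(\sigma),\qquad \sigma:=\tfrac23\log(1+T).
\]
By \eqref{eq:split}, the function $(|\xi_0|-M)_+$ vanishes outside $N_\sigma$. By \eqref{eq:tail}, its $L^4$ norm is then at most $(4\pi h)^{1/4}KD\,(1+T)^{-1/6}$. Hence $\Lambda\le\Lambda_0:=\|u_0\|_{L^2}+2+4(4\pi h)^{1/4}KD$, a constant independent of $T$. We conclude that
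\begin{equation}\label{eq:radius}
\phi_T^r(x)\le e^{\Lambda_0}\max\{r(x),L\},\qquad L=K^{2/3}\,\Phi(\sigma)^{2/3}(1+T)^{4/3}\ge1 .
\end{equation}

Let $C_0:=4\kappa/3$, with $\kappa$ as in \eqref{eq:exp}. We estimate \eqref{eq:transport} using \eqref{eq:split} with $s=C_0T$. If $x\in N_{C_0T}$, then $r(x)^{3/4}\le e^{-\kappa T}$, and \eqref{eq:exp} gives
\[
|\omega(\phi_T(x),T)|\le KD\,r(x)^{3/4}e^{\kappa T}\le KD .
\]
If $x\notin N_{C_0T}$, then \eqref{eq:radius} gives
\[
|\omega(\phi_T(x),T)|\le e^{\Lambda_0}\max\bigl\{|\omega_0(x)|,\ |\xi_0(x)|\,L\bigr\}\le e^{\Lambda_0}K\,\Phi(C_0T)\,L .
\]
As $\phi_T$ is a volume-preserving bijection, \eqref{eq:main} follows at $t=T$ with $C:=DK^{5/3}e^{\Lambda_0}$.
\end{proof}

\begin{remark}
The proof in \cite{E} yields $C_0=\kappa$. For the functions $\Phi$ considered there, ours yields this value too. Log-concavity and $\Phi(0)=1$ imply $\Phi(a+b)\le\Phi(a)\Phi(b)$. For $x\in N_{\kappa T}$, put $b:=\log(1/r(x))-\kappa T>0$. Then \eqref{eq:profile}, \eqref{eq:transport} and \eqref{eq:exp} give
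\[
|\omega(\phi_T(x),T)|\le K\,\Phi(\kappa T+b)\,e^{-b}\le KD\,\Phi(\kappa T).
\]
The estimate for $x\notin N_{\kappa T}$ is the same as above.
\end{remark}

\end{document}
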